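\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\la}{\lambda}
\newcommand{\nt}{\tilde\nu}
\newcommand{\st}{\tilde\sigma}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\MF}{\mathcal{F}}
\newcommand{\MN}{\mathcal{N}}
\newcommand{\MZ}{\mathcal{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Modified Macdonald polynomials and products of $t$-exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two Garbali--Wheeler formulae for the modified
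Macdonald polynomial $H_\la(x;q,t)$, together with the positivity of their
summands. Both formulae are traces built from a single ordered product of
$t$-exponentials. The triangularity conditions which characterize $H_\la$
follow from one commutation relation and the cyclicity of the trace.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Modified Macdonald polynomials and expansions}

Let $J_\la(x;q,t)$ be the integral form of the Macdonald polynomial
\cite[VI.8]{Mac}. The modified Macdonald polynomial $H_\la(x;q,t)$ is its image
under the substitution $p_r\mapsto p_r/(1-t^r)$ of power sums. The coefficients in
\begin{align*}
H_\la(x;q,t)=\sum_\mu \mathcal P_{\la,\mu}(q,t)\,m_\mu(x)
\end{align*}
belong to $\mathbb N[q,t]$, and Haglund, Haiman and Loehr \cite{HHL} expressed
them as sums over fillings of a Young diagram. At $q=0$ they are also given by
sums of products of Gaussian binomial coefficients \cite{HKKOTY}. Garbali and
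Wheeler \cite{GW} extended the latter expression to all $q$, and found a dual
one. The purpose of this paper is to prove their theorem directly from the basic
properties of $J_\la$.

\subsection{Binomial series and positivity}

Write $(z;t)_r=\prod_{i=0}^{r-1}(1-zt^i)$. Let
$\binom ab_t=(t;t)_a/\big((t;t)_b(t;t)_{a-b}\big)$ if $a\geq b\geq0$, and
$\binom ab_t=0$ otherwise. By a \emph{sequence} we mean a list of integers
$\nu=(\nu^1,\dots,\nu^N)$ with $0\leq\nu^1\leq\dots\leq\nu^N$, and we always put
$\nu^0=0$. Two sequences determine the formal power series
\begin{align}
\Phi_{\nu|\nt}(z;t)&=(z;t)_{\nt^N+1}\sum_{s\geq0}z^s\prod_{k=1}^N
\binom{\nt^k-\nu^{k-1}+s}{\nt^{k-1}-\nu^{k-1}+s}_t,\label{eq:Phi}\\
\Phi'_{\nu|\nt}(z;t)&=(z;t)_{\nt^N+1}\sum_{s\geq0}z^s\prod_{k=1}^N
\binom{\nt^k-\nu^{k}+s}{\nt^{k-1}-\nu^{k}+s}_t.\label{eq:Phip}
\end{align}
When $\nu=0$ the products telescope, and the identity
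$\sum_s z^s\binom{m+s}{s}_t=1/(z;t)_{m+1}$ shows that both series are equal to a
$t$-multinomial coefficient, independent of $z$:
\begin{align}\label{eq:Phi0}
\Phi_{0|\nt}(z;t)=\Phi'_{0|\nt}(z;t)
=\frac{(t;t)_{\nt^N}}{\prod_{k=1}^N(t;t)_{\nt^k-\nt^{k-1}}}.
\end{align}
The only other case that we need is $\nu^N=\nt^N$.

\begin{thm}[Garbali--Wheeler]\label{thm:Phi}
If $\nu^N=\nt^N$, then $\Phi_{\nu|\nt}(z;t)$ and $\Phi'_{\nu|\nt}(z;t)$ belong to
$\mathbb N[z,t]$. Explicitly,
\begin{align}\label{eq:Phipos}
\Phi_{\nu|\nt}(z;t)=\sum_{s}\prod_{k=1}^{N-1}
\binom{\nt^{k+1}-s_{k+1}^{1,k}}{\nt^k-s_k^{1,k}}_t\
\prod_{i=1}^k\binom{s^i_{k+1}}{s^i_k}_t
\Big(z\,t^{\nt^k-s_k^{i,k}}\Big)^{s_{k+1}^i-s_k^i},
\end{align}
where the sum is over integers
$0\leq s_i^i\leq s_{i+1}^i\leq\dots\leq s_N^i=\nu^i-\nu^{i-1}$ for $1\leq i<N$,
and $s_l^{i,k}=s_l^i+s_l^{i+1}+\dots+s_l^k$.
\end{thm}

\subsection{Positive expansions of modified Macdonald polynomials}

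Fix a nonempty partition $\la$, with conjugate $\la'$, and set
\begin{align*}
n=\la_1,\qquad \sm_j=\la'_j-\la'_{j+1},\qquad
z_{i,j}=q^{j-i}t^{\la'_i-\la'_j}.
\end{align*}
A \emph{configuration} is a family of sequences $\nu_{i,j}$, $1\leq i\leq j\leq n$,
such that $\nu_{i,j}^N=\sm_j$. We put $\nu_{i+1,i}=0$ and
$\sigma_{i,j}^k=\nu_{i,j}^k-\nu_{i,j}^{k-1}$, and attach to a configuration the
monomial $x^{(\nu)}=\prod_{k=1}^N\prod_{i\leq j}x_k^{\sigma_{i,j}^k}$ and the
exponents
\begin{align*}
\chi(\nu)&=\sum_{k=1}^N\sum_{i\leq j}\bigg(\binom{\sigma_{i,j}^k}{2}
+\sum_{l>j}\sigma_{i,j}^k\big(\nu_{i,l}^k-\nu_{i+1,l}^{k-1}\big)\bigg),&
\chi'(\nu)&=\sum_{k=1}^N\sum_{i\leq j<l}
\sigma_{i,j}^k\big(\nu_{i,l}^{k-1}-\nu_{i+1,l}^{k}\big).
\end{align*}

\begin{thm}[Garbali--Wheeler]\label{thm:H}
For every $N\geq1$, with both sums taken over all configurations,
\begin{align}
H_\la(x_1,\dots,x_N;q,t)&=\sum_{\nu}x^{(\nu)}\,t^{\chi(\nu)}
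\prod_{1\leq i\leq j\leq n}\Phi_{\nu_{i+1,j}|\nu_{i,j}}(z_{i,j};t),
\label{eq:H}\\
H_{\la'}(x_1,\dots,x_N;t,q)&=\sum_{\nu}x^{(\nu)}\,t^{\chi'(\nu)}
\prod_{1\leq i\leq j\leq n}\Phi'_{\nu_{i+1,j}|\nu_{i,j}}(z_{i,j};t).
\label{eq:Hdual}
\end{align}
The coefficient of $x^{(\nu)}$ in every summand belongs to $\mathbb N[q,t]$.
\end{thm}

The factors with $i=j$ are given by \eqref{eq:Phi0}. To read off
$\mathcal P_{\la,\mu}(q,t)$ from \eqref{eq:H}, one keeps the configurations with
$\sum_{i\leq j}\nu_{i,j}^k=\mu_1+\dots+\mu_k$ for all $k$. This is
\cite[Theorem 2]{GW}. The dual formula of \cite{GW} is \eqref{eq:Hdual} after the
exchanges $\la\leftrightarrow\la'$ and $q\leftrightarrow t$.

\subsection{Earlier proofs}

The proof in \cite{GW} begins with the matrix product formula of Cantini, de Gier
and Wheeler \cite{CdGW}, which rests on non-symmetric Macdonald polynomials and
the Yang--Baxter equation. It implements the plethystic substitution by fusion
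and analytic continuation, and then computes the fused weights. A second proof is
due to Jin and Lin \cite{JL}. They start from the queue inversion formula of
Ayyer, Mandelshtam and Martin \cite{AMM}, pass to new statistics on fillings by
means of flip operators, and compress the sum to canonical tableaux; this also
gives them three further expansions. Recently Garbali \cite{Gar} obtained other
positive formulae for $\Phi$, one of which has fewer summations than
\eqref{eq:Phipos}.

Our proof uses none of these results, nor any formula in terms of fillings. From
Macdonald theory it takes only the three facts in Section \ref{ssec:facts}.

\subsection{Factorized transfer matrices}

The key observation is that a row of the coloured lattice model of \cite{GW} is a
product
\begin{align*}
T(x)=E(xD_1)E(xD_2)\cdots E(xD_n),
\end{align*}
where $E$ is a $t$-exponential and $D_i$ moves one particle out of column $i$. A
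row of the dual model is simply $T(-x)^{-1}$. Plethystic substitutions therefore
become quotients of $T$'s, in which almost everything cancels:
\begin{itemize}
\item In $T(x)T(tx)^{-1}$ each $D_i$ survives at most once. This gives the first
triangularity condition for $H_\la$.
\item If $k$ factors $T(x_a)^{-1}$ are carried around the trace to meet the
factors $T(qx_a)$, then only the first $k$ columns survive. This gives the
second.
\end{itemize}

Several ingredients have earlier sources. The twisted trace comes from
\cite{CdGW,GW}, and the strategy of checking two triangularities and a
normalization is that of \cite{HHL}. For particles of one colour, the relations
between the $D_i$, and commuting transfer matrices built from such operators,
appear in the work of Korff \cite{Korff}. Our passage to many colours is the
familiar coproduct of quantum groups \cite{Jimbo}. Obtaining symmetric functions
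from ordered products of noncommuting factors, and the induction in
Proposition~\ref{prop:comm}, are in the manner of Fomin--Stanley \cite{FS} and
Fomin--Greene \cite{FG}. The proof of Theorem \ref{thm:Phi} is a cyclic variant
of normal ordering in the $t$-Weyl algebra; see \cite{Varvak}.

\subsection{Outline}

Section \ref{sec:char} recalls the characterization of $H_\la$. In Section
\ref{sec:constr} we write the right hand sides of \eqref{eq:H} and
\eqref{eq:Hdual} as traces, and in Section \ref{sec:proof} we identify these
traces with the left hand sides. Section \ref{sec:pos} establishes positivity.

\section{The polynomials $H_\la(x;q,t)$}\label{sec:char}

\subsection{Notation and basic facts}\label{ssec:facts}

We work over the field $\KK=\mathbb Q(t)((q))$, which contains $\mathbb Q(q,t)$.
For a symmetric function $F$, let $F[X(1-t)]$, $F[X(q-1)]$ and $\omega F$ be its
images under the substitutions which multiply $p_r$ by $1-t^r$, $q^r-1$ and
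$(-1)^{r-1}$, respectively. Thus $H_\la[X(1-t)]=J_\la$. Let $\leq$ be the
dominance order, let $V_\la$ be the span of the $m_\mu$ with $\mu\leq\la$, and
put $n(\la)=\sum_i\binom{\la'_i}{2}$. We use the following facts from
\cite[Chapter VI]{Mac}.
\begin{enumerate}
\item[(M1)] \emph{Triangularity} (4.7): $J_\la\in V_\la$, and its coefficient of
$m_\la$ is nonzero.
\item[(M2)] \emph{Duality} (5.1), (8.6): the substitution
$p_r\mapsto(-1)^{r-1}\frac{1-q^r}{1-t^r}p_r$ takes $J_\la(x;q,t)$ to
$J_{\la'}(x;t,q)$. Equivalently, $\omega H_\la(x;q,t)=H_{\la'}(x;t,q)$.
\item[(M3)] \emph{Specialization} (6.17) at $u=0$: the substitution
$p_r\mapsto1/(1-t^r)$ takes $J_\la$ to $t^{n(\la)}$. Equivalently,
$H_\la(1,0,0,\dots;q,t)=t^{n(\la)}$.
\end{enumerate}

\subsection{Characterization}

The next lemma is standard \cite{Haiman,HHL}.

\begin{lem}\label{lem:char}
Let $F$ be a symmetric function over $\KK$, homogeneous of degree $|\la|$. If
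\begin{align*}
F[X(1-t)]\in V_\la,\qquad F[X(q-1)]\in V_{\la'},\qquad
F(1,0,0,\dots)=t^{n(\la)},
\end{align*}
then $F=H_\la(x;q,t)$.
\end{lem}

\begin{proof}
By (M1) the $H_\mu$ form a basis, and the first condition says that $F$ involves
only those with $\mu\leq\la$. By (M2) we have
$H_\mu[X(q-1)]=(-1)^{|\mu|}J_{\mu'}(x;t,q)$. So the second condition says that
$F$ involves only those with $\mu'\leq\la'$, that is, $\mu\geq\la$. Hence $F$ is
a multiple of $H_\la$, and (M3) fixes the constant.
\end{proof}

\section{Construction of the modified Macdonald polynomials}\label{sec:constr}

\subsection{Basic identities}

On polynomials in a variable $y$, define $\partial y^h=(1-t^h)y^{h-1}$ and
$\kappa y^h=t^hy^h$. Regarding $y$ as a multiplication operator, we have
\begin{align}\label{eq:boson}
\partial y-t\,y\partial=1-t,\qquad \partial\kappa=t\,\kappa\partial,\qquad
\kappa y=t\,y\kappa,\qquad
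\frac{\partial^r}{(t;t)_r}\,y^h=\binom hr_t y^{h-r}.
\end{align}
When there are several variables, $\partial$ and $\kappa$ carry the subscript of
the variable on which they act. We also need Euler's $t$-exponential \cite{GR}:
\begin{align}\label{eq:E}
E(x)=\sum_{r\geq0}\frac{t^{\binom r2}x^r}{(t;t)_r},\qquad
E(-x)^{-1}=\sum_{r\geq0}\frac{x^r}{(t;t)_r},\qquad E(x)=(1+x)E(tx).
\end{align}

\begin{lem}\label{lem:power}
Let $Y=\sum_{j=1}^pg_j\partial_j\prod_{l>j}\kappa_l$ act on polynomials in
$v_1,\dots,v_p$, where the $g_j$ are scalars. Then
\begin{align*}
\frac{Y^r}{(t;t)_r}\,v^\rho=\sum_{c_1+\dots+c_p=r}
t^{\sum_{j<l}c_j(\rho_l-c_l)}
\prod_{j=1}^pg_j^{c_j}\binom{\rho_j}{c_j}_t\cdot v^{\rho-c}.
\end{align*}
If $v_1$ is absent and $\partial_1$ is replaced by a scalar $u$, the same formula
holds with $u^{c_1}/(t;t)_{c_1}$ in place of
$\binom{\rho_1}{c_1}_tv_1^{\rho_1-c_1}$.
\end{lem}

\begin{proof}
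The summands $Y_j$ of $Y$ satisfy $Y_lY_j=tY_jY_l$ for $j<l$. The $t$-binomial
theorem for such variables gives
$Y^r/(t;t)_r=\sum_cY_1^{c_1}\cdots Y_p^{c_p}/\prod_j(t;t)_{c_j}$. Apply this to
$v^\rho$, using \eqref{eq:boson}.
\end{proof}

\subsection{The transfer matrix and the trace}

Let $\MF$ be the ring of polynomials in variables $y_{i,j}$, $1\leq i<j\leq n$,
with coefficients in $\mathbb Q(t)[u_1,\dots,u_n]$. The exponent of $y_{i,j}$
counts particles of colour $j$ in column $i$. For $1\leq i\leq j\leq n$ define
\begin{align}\label{eq:D}
D_{i,j}=y_{i-1,j}\,\partial_{i,j}\prod_{l>j}\kappa_{i,l},\qquad
D_i=\sum_{j\geq i}D_{i,j},\qquad T(x)=E(xD_1)\cdots E(xD_n),
\end{align}
with the conventions $y_{0,j}=1$ and $\partial_{j,j}=u_j$. So a particle of
colour $j$ is created by $D_{j,j}$, moves down one column at a time, and is
removed by $D_{1,j}$. Since $D_{i,j}$ involves only columns $i-1$ and $i$,
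\begin{align}\label{eq:far}
[D_{i,j},D_{i',j'}]=0\qquad\text{if }|i-i'|\geq2.
\end{align}

Give $y_{i,j}$ degree $j-i$. Each graded piece $\MF_d$ has a finite basis of
monomials in the $y_{i,j}$. For a word $M$ in the letters $D_{i,j}$, put
\begin{align*}
\av M=\text{the coefficient of }u_1^{\sm_1}\cdots u_n^{\sm_n}\text{ in }
\sum_{d\geq0}q^d\Tr(M|\MF_d),
\end{align*}
where $\Tr(M|\MF_d)$ is the sum of the diagonal entries of $M$ indexed by that
basis. We extend $\av{\cdot}$ linearly over $\KK$, and coefficientwise to power
series in the $x_k$.

\begin{lem}\label{lem:trace}
Let $M$ be a word in the letters $D_{i,j}$.
\begin{enumerate}
\item[(a)] If $\av M\neq0$, then each $D_{i,j}$ occurs exactly $\sm_j$ times in
$M$. In particular, exactly $\la'_i$ letters of $M$ have first index $i$.
\item[(b)] We have $\av{D_{i,j}M}=q\av{MD_{i,j}}$ for $i\geq2$, and
$\av{D_{1,j}M}=q^{1-j}\av{MD_{1,j}}$.
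\end{enumerate}
\end{lem}

\begin{proof}
(a) The power of $u_j$ counts the letters $D_{j,j}$. For $i<j$, a diagonal entry
preserves the exponent of $y_{i,j}$, so $D_{i,j}$ and $D_{i+1,j}$ occur equally
often. Finally, $\sum_{j\geq i}\sm_j=\la'_i$.

(b) If $D$ and $M$ are homogeneous of degrees $e$ and $-e$, then
$\Tr(DM|\MF_d)=\Tr(MD|\MF_{d-e})$; if their degrees are not opposite, both traces
vanish. The degree of $D_{i,j}$ is $1$ for $i\geq2$, and $1-j$ for $i=1$.
\end{proof}

\subsection{Partition functions}

Introduce the normalization
$\MN=\prod_{i}(t;t)_{\sm_i}\prod_{i<j}(z_{i,j};t)_{\sm_j+1}$.

\begin{prop}\label{prop:Z}
The right hand sides of \eqref{eq:H} and \eqref{eq:Hdual} are equal,
respectively, to
\begin{align*}
\MN\av{T(x_1)\cdots T(x_N)}\qquad\text{and}\qquad
\MN\av{T(-x_1)^{-1}\cdots T(-x_N)^{-1}}.
\end{align*}
\end{prop}

\begin{proof}
Apply either product to the monomial $\prod y_{i,j}^{s_{i,j}}$. Expand every
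exponential by \eqref{eq:E} and Lemma \ref{lem:power}, in which the $y_{i-1,j}$
serve as the scalars $g_j$. Let $\sigma_{i,j}^k$ be the power of $D_{i,j}$ taken
from the exponential of $x_kD_i$. As in Lemma \ref{lem:trace}(a), a term is
diagonal and has the required powers of the $u_j$ precisely when the partial sums
$\nu_{i,j}^k=\sigma_{i,j}^1+\dots+\sigma_{i,j}^k$ form a configuration.

Let $h_{i,j}^k$ be the exponent of $y_{i,j}$ just after the exponential of
$x_kD_i$ has acted, and let $r=\sum_j\sigma_{i,j}^k$. Apart from its power of
$u_i$, this exponential contributes
\begin{align}\label{eq:face}
\frac{x_k^{r}}{(t;t)_{\sigma_{i,i}^k}}\;
t^{\sum_{i\leq j<l}\sigma_{i,j}^kh_{i,l}^k}\;
\prod_{j>i}\binom{h_{i,j}^k+\sigma_{i,j}^k}{h_{i,j}^k}_t,
\end{align}
where $i$ and $k$ are fixed. In the first product there is a further factor
$t^{\binom r2}$, with
$\binom r2=\sum_j\binom{\sigma_{i,j}^k}2+\sum_{j<l}\sigma_{i,j}^k\sigma_{i,l}^k$.
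The operators standing further to the left must restore the exponent $s_{i,j}$.
They include the exponential of $x_kD_{i+1}$ in the second product, where the
order is reversed, but not in the first. Hence
\begin{align*}
h_{i,j}^k=s_{i,j}+\nu_{i,j}^{k-1}-\nu_{i+1,j}^{k-1}\quad\text{(first product)},
\qquad
h_{i,j}^k=s_{i,j}+\nu_{i,j}^{k-1}-\nu_{i+1,j}^{k}\quad\text{(second product)}.
\end{align*}
If some $h_{i,j}^k$ is negative, then both the term and \eqref{eq:face} vanish.

Now multiply these contributions over all $i$ and $k$. The total exponent of $t$
is $\chi(\nu)$ or $\chi'(\nu)$, plus
\begin{align*}
\sum_{i<l}s_{i,l}(\sm_i+\dots+\sm_{l-1})=\sum_{i<l}s_{i,l}(\la'_i-\la'_l).
\end{align*}
Together with the weight $q^{\sum(j-i)s_{i,j}}$ from the trace, this extra power
of $t$ gives $\prod z_{i,j}^{s_{i,j}}$. The sums over the $s_{i,j}$ therefore
separate. After multiplication by $(z_{i,j};t)_{\sm_j+1}$, the sum over $s_{i,j}$
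is exactly the series \eqref{eq:Phi} or \eqref{eq:Phip} for the pair
$\nu_{i+1,j}|\nu_{i,j}$. The remaining factors
$(t;t)_{\sm_i}/\prod_k(t;t)_{\sigma_{i,i}^k}$ are those with $i=j$, by
\eqref{eq:Phi0}.
\end{proof}

\subsection{Example}

Take $\la=(2,1)$ and $N=2$, so that $z_{1,2}=qt$. Three configurations contribute
to $x_1^2x_2$, namely those with
$(\nu_{1,1}^1,\nu_{1,2}^1,\nu_{2,2}^1)=(0,1,1)$, $(1,0,1)$ and $(1,1,0)$. Their
weights are $1$, $qt$, $t$ in \eqref{eq:H}, and $qt$, $q$, $1$ in
\eqref{eq:Hdual}. This agrees with
$H_{(2,1)}=t\,s_{(3)}+(1+qt)s_{(2,1)}+q\,s_{(1,1,1)}$.

\section{Proof of the construction}\label{sec:proof}

\subsection{The commutation relation}

Besides \eqref{eq:far}, we need one property of the $D_i$. It is a form of the
quantum Serre relations.

\begin{lem}\label{lem:serre}
For $1\leq i<n$, the operator $C_i=(D_iD_{i+1}-tD_{i+1}D_i)/(1-t)$ commutes with
$D_i$ and $D_{i+1}$.
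\end{lem}

\begin{proof}
We add one colour at a time. Put $A=\sum_{l\geq j}D_{i,l}$ and
$B=\sum_{l\geq j}D_{i+1,l}$, with $D_{i+1,i}=0$, and let $C=(AB-tBA)/(1-t)$. We
show that $[A,C]=[B,C]=0$ by descending induction on $j$, from the trivial case
$j=n+1$ to $j=i$. Denote the operators for $j+1$ by $A',B',C'$. Then $A=aK+A'$
and $B=bL+B'$, where
\begin{align*}
a=y_{i-1,j}\partial_{i,j},\qquad b=y_{i,j}\partial_{i+1,j},\qquad
K=\prod_{l>j}\kappa_{i,l},\qquad L=\prod_{l>j}\kappa_{i+1,l}.
\end{align*}
Let $c=y_{i-1,j}\partial_{i+1,j}$. (For $j=i$ we take $b=c=0$, and all terms
containing $L$ are absent.) The operators $a,b,c$ involve only the colour $j$, so
they commute with $K,L,A',B'$. By \eqref{eq:boson},
\begin{gather*}
ab-tba=(1-t)c,\qquad [a,c]=[b,c]=0,\\
A'K=tKA',\qquad KB'=tB'K,\qquad A'L=LA',\qquad B'L=tLB'.
\end{gather*}
It follows that $C'K=KC'$, that $C'L=tLC'$, and that $C=cKL+bLA'+C'$. By these
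relations and the induction hypothesis, only two of the six commutators in each
of $[A,C]$ and $[B,C]$ can be nonzero:
\begin{align*}
[A,C]&=[aK,bLA']+[A',cKL]=(1-t)\,cKLA'+(t-1)\,cKLA'=0,\\
[B,C]&=[bL,C']+[B',bLA']=(1-t)\,bLC'+(t-1)\,bLC'=0.\qedhere
\end{align*}
\end{proof}

Lemma \ref{lem:serre} gives
$D_i^rD_{i+1}=t^rD_{i+1}D_i^r+(1-t^r)C_iD_i^{r-1}$ by induction on $r$. Combining
this with \eqref{eq:E}, we obtain the two identities
\begin{align}\label{eq:conj}
E(xD_i)\,E(txD_i)^{-1}=1+xD_i,\qquad
E(xD_i)\,D_{i+1}\,E(txD_i)^{-1}=D_{i+1}+xC_i.
\end{align}
In what follows, $T_i(x)=E(xD_i)\cdots E(xD_n)$ and $T_{n+1}(x)=1$.

\subsection{Symmetry}

\begin{prop}\label{prop:comm}
We have $T(x)T(x')=T(x')T(x)$.
\end{prop}

\begin{proof}
First consider $U(x)=E(xD_i)E(xD_{i+1})$. Since
$E(xD_{i+1})=(1+xD_{i+1})E(txD_{i+1})$, the identities \eqref{eq:conj} give
\begin{align*}
U(x)=\big(1+x(D_i+D_{i+1})+x^2C_i\big)\,U(tx).
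\end{align*}
This determines the coefficients of $U(x)$ recursively as polynomials in the two
commuting operators $D_i+D_{i+1}$ and $C_i$. Hence $U(x)$ commutes with $U(x')$.

We now prove that $T_i(x)$ commutes with $T_i(x')$, by descending induction on
$i$. This is clear for $i\geq n$. For $i<n$ write $\alpha=E(xD_i)$,
$\beta=E(xD_{i+1})$ and $\gamma=T_{i+2}(x)$, and use primes for the same series
in $x'$. As $\gamma$ commutes with $\alpha'$,
\begin{align*}
T_i(x)T_i(x')=\alpha\beta\gamma\,\alpha'\beta'\gamma'
=(\alpha\beta\,\alpha'\beta')\,(\beta\beta')^{-1}\,(\beta\gamma\,\beta'\gamma').
\end{align*}
Each of the three factors is symmetric in $x$ and $x'$, the last one by the
induction hypothesis.
\end{proof}

We may therefore write $\log T(x)=\sum_{r\geq1}\Theta_rx^r/r$, where the
$\Theta_r$ commute and $\Theta_r$ is a combination of words of length $r$. Define
\begin{align*}
\MZ=\MN\Big\langle\exp\Big(\sum_{r\geq1}\frac{p_r\,\Theta_r}{r}\Big)\Big\rangle.
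\end{align*}
This is a symmetric function over $\KK$, homogeneous of degree $|\la|$ by Lemma
\ref{lem:trace}(a). Directly from the definition,
\begin{align}\label{eq:pleth}
\MZ\Big|_{p_r\mapsto\sum_kx_k^r-\sum_kw_k^r}
=\MN\Big\langle\prod_kT(x_k)\prod_kT(w_k)^{-1}\Big\rangle,
\end{align}
and the factors on the right may be written in any order.

\subsection{The two triangularities}

To show that a symmetric function of degree $|\la|$ lies in $V_\la$, it suffices
to take $N=|\la|$ variables and to check, for each $k\leq N$, that its total
degree in $x_1,\dots,x_k$ is at most $\la_1+\dots+\la_k$.

\begin{prop}\label{prop:t}
We have $\MZ[X(1-t)]\in V_\la$.
\end{prop}

\begin{proof}
Put $Q_i(x)=T_i(x)T_i(tx)^{-1}$. We claim that the coefficient of $x^r$ in
$Q_i(x)$ is a combination of products of $r$ \emph{distinct} operators among
$D_i,\dots,D_n$. This holds for $Q_{n+1}=1$, and
\begin{align*}
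Q_i(x)=E(xD_i)\,Q_{i+1}(x)\,E(txD_i)^{-1}.
\end{align*}
In a product occurring in $Q_{i+1}(x)$, every factor other than $D_{i+1}$
commutes with $D_i$. By \eqref{eq:conj}, the product is multiplied by $1+xD_i$ if
it does not contain $D_{i+1}$, and otherwise its single factor $D_{i+1}$ is
replaced by $D_{i+1}+xC_i$. The claim follows by descending induction.

By \eqref{eq:pleth}, $\MZ[X(1-t)]=\MN\av{Q_1(x_1)\cdots Q_1(x_N)}$. In a word with
nonzero trace, the first $k$ factors supply at most $k$ letters with first index
$i$ by the claim, and at most $\la'_i$ by Lemma \ref{lem:trace}(a). So the total
degree in $x_1,\dots,x_k$ is at most $\sum_i\min(k,\la'_i)=\la_1+\dots+\la_k$.
\end{proof}

\begin{prop}\label{prop:q}
We have $\MZ[X(q-1)]\in V_{\la'}$.
\end{prop}

\begin{proof}
Fix $k$ and let $M=\prod_{a>k}T(qx_a)T(x_a)^{-1}$. By \eqref{eq:pleth},
\begin{align*}
\MZ[X(q-1)]=\MN\av{T(x_1)^{-1}\cdots T(x_k)^{-1}\,M\,T(qx_k)\cdots T(qx_1)}.
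\end{align*}
Carry the first $k$ factors around the trace, letter by letter. By Lemma
\ref{lem:trace}(b), this replaces $T(x)$ in those factors by
\begin{align*}
\widehat T(x)=E(x\widehat D_1)\,E(qxD_2)\cdots E(qxD_n),\qquad
\widehat D_1=\sum_jq^{1-j}D_{1,j},
\end{align*}
which differs from $T(qx)$ only in its first exponential. Thus
$\MZ[X(q-1)]=\MN\av{MG_k}$, where
\begin{align*}
G_0=1,\qquad G_k=T(qx_k)\,G_{k-1}\,\widehat T(x_k)^{-1}.
\end{align*}
We claim that $G_k$ is a series in the operators $x_aD_{i,j}$ with $a\leq k$ and
$i\leq k$. Indeed, if this holds for $G_{k-1}$, then by \eqref{eq:far} the
exponentials $E(qx_kD_i)$ with $i\geq k+1$ commute with $G_{k-1}$. They therefore
cancel against their inverses in $\widehat T(x_k)^{-1}$, which proves the claim.

Since $M$ does not contain $x_1,\dots,x_k$, the total degree in these variables
is at most the number of letters with first index $i\leq k$. By Lemma
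\ref{lem:trace}(a), that number is $\la'_1+\dots+\la'_k$.
\end{proof}

\subsection{Proof of (\ref{eq:H}) and (\ref{eq:Hdual})}

By Proposition \ref{prop:Z} and \eqref{eq:pleth}, the right hand sides of
\eqref{eq:H} and \eqref{eq:Hdual} are $\MZ$ and $\omega\MZ$, evaluated at
$x_1,\dots,x_N$. For $N=1$ there is a single configuration,
$\nu_{i,j}^1=\sm_j$. All of its factors $\Phi$ equal $1$, and
\begin{align*}
\chi(\nu)=\sum_i\bigg(\sum_{j\geq i}\binom{\sm_j}2
+\sum_{l>j\geq i}\sm_j\sm_l\bigg)=\sum_i\binom{\la'_i}2=n(\la).
\end{align*}
So $\MZ(1,0,0,\dots)=t^{n(\la)}$. Propositions \ref{prop:t} and \ref{prop:q} and
Lemma \ref{lem:char} now give $\MZ=H_\la(x;q,t)$, and (M2) gives
$\omega\MZ=H_{\la'}(x;t,q)$. \qed

\begin{rmk}
Setting $w_k=-z_k$ in \eqref{eq:pleth} shows that the two-alphabet polynomial
$W_\la(x;q,t;z)$ of \cite{GW} is equal to $\MN\av{\prod_kT(x_k)T(-z_k)^{-1}}$.
\end{rmk}

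\section{Positivity of the binomial series}\label{sec:pos}

\subsection{The series as a trace}

We return to a single variable $y$. For an operator $w$, let $\tr(w)$ be the sum
over $s\geq0$ of $z^s$ times the coefficient of $y^s$ in $wy^s$. We have
\begin{align}\label{eq:rules}
\tr(w\partial)=z\tr(\partial w),\qquad
\partial y^a=t^ay^a\partial+(1-t^a)y^{a-1},
\end{align}
the first as in Lemma \ref{lem:trace}(b), and the second (an identity of
operators) by \eqref{eq:boson}. Suppose that $\nu^N=\nt^N$, and write
$\sigma_k=\nu^k-\nu^{k-1}$, $\st_k=\nt^k-\nt^{k-1}$ and
$\partial^{(r)}=\partial^r/(t;t)_r$. Then
\begin{align}\label{eq:Phitr}
\Phi_{\nu|\nt}(z;t)=(z;t)_{\nt^N+1}
\tr\big(\partial^{(\st_1)}y^{\sigma_1}\cdots\partial^{(\st_N)}y^{\sigma_N}\big).
\end{align}
Indeed, when this word acts on $y^s$, the factor $\partial^{(\st_k)}$ leaves the
exponent $s+\nt^{k-1}-\nu^{k-1}$, and so produces the $k$-th binomial coefficient
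of \eqref{eq:Phi}.

\subsection{Proof of Theorem \ref{thm:Phi}}

We prove \eqref{eq:Phipos} by induction on $N$. For $N=1$ both sides are $1$. Let
$N\geq2$ and $m=\nt^{N-1}$. For $a\in\mathbb N^N$ with $|a|=a_1+\dots+a_N\geq m$,
put
\begin{align*}
w(a)=\partial^{(\st_1)}y^{a_1}\cdots\partial^{(\st_{N-1})}y^{a_{N-1}}\,
\partial^{|a|-m}\,y^{a_N},\qquad f(v^a)=(z;t)_{|a|+1}\tr w(a),
\end{align*}
and extend $f$ linearly to the span of these monomials in $v_1,\dots,v_N$.

If $|a|>m$, use \eqref{eq:rules} to move one $\partial$ from the last block to
the right, once around the trace. It meets $y^{a_N},y^{a_1},\dots,y^{a_{N-1}}$ in
this order and returns to its block with the factor $zt^{|a|}$. With $e_i$ the
unit vectors, we find
\begin{align*}
(1-zt^{|a|})\tr w(a)=(1-t^{a_N})\tr w(a-e_N)
+z\sum_{i<N}t^{a_N+a_1+\dots+a_{i-1}}(1-t^{a_i})\tr w(a-e_i),
\end{align*}
where terms with $a_i=0$ are absent. After multiplication by $(z;t)_{|a|}$, this
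reads
\begin{align*}
f(v^a)=f(Yv^a),\qquad
Y=\partial_N+z\sum_{i<N}\partial_i\,\kappa_N\kappa_1\cdots\kappa_{i-1}.
\end{align*}
Take $a=\sigma$ and iterate $r=\st_N$ times. By \eqref{eq:Phitr}, and by Lemma
\ref{lem:power} for the variables in the order $v_{N-1},\dots,v_1,v_N$,
\begin{align}\label{eq:rec}
\Phi_{\nu|\nt}(z;t)=f\Big(\frac{Y^r}{(t;t)_r}v^\sigma\Big)
=\sum_{|b|=m}\binom{\sigma_N}{b_N}_t\,\prod_{i<N}\binom{\sigma_i}{b_i}_t
\big(z\,t^{\,m-b_i-\dots-b_{N-1}}\big)^{\sigma_i-b_i}\cdot f(v^b).
\end{align}
In $w(b)$ the last block of $\partial$'s is empty. So by \eqref{eq:Phitr},
$f(v^b)$ is the series $\Phi$ for the two sequences of length $N-1$
\begin{align*}
(b_1,\ b_1+b_2,\ \dots,\ b_1+\dots+b_{N-2},\ \nt^{N-1})\qquad\text{and}\qquad
(\nt^1,\dots,\nt^{N-1}).
\end{align*}
Set $s_N^i=\sigma_i$ and $s_{N-1}^i=b_i$ for $i<N$. Then
$\sigma_N=\nt^N-s_N^{1,N-1}$ and $b_N=\nt^{N-1}-s_{N-1}^{1,N-1}$, so the
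coefficient of $f(v^b)$ in \eqref{eq:rec} is the factor $k=N-1$ of
\eqref{eq:Phipos}. The induction hypothesis supplies the other factors.

In a nonzero term of \eqref{eq:Phipos} we have
$\nt^k\geq s_k^{1,k}\geq s_k^{i,k}$, and therefore
$\Phi_{\nu|\nt}\in\mathbb N[z,t]$. Finally, comparing \eqref{eq:Phi} with
\eqref{eq:Phip} shows that
\begin{align*}
\Phi'_{\nu|\nt}=\Phi_{(\nu^1,\dots,\nu^N,\nu^N)\,|\,(0,\nt^1,\dots,\nt^N)},
\end{align*}
so $\Phi'_{\nu|\nt}\in\mathbb N[z,t]$ as well. \qed

\subsection{Positivity of the summands}

By Theorem \ref{thm:Phi} and \eqref{eq:Phi0}, the weight of a configuration in
\eqref{eq:H} or \eqref{eq:Hdual} belongs to $\mathbb N[q,t,t^{-1}]$. It also
belongs to $\mathbb Z[t][[q]]$, by the proof of Proposition \ref{prop:Z}, because
the power of $t$ in \eqref{eq:face} is nonnegative in every nonzero term. Hence
it belongs to $\mathbb N[q,t]$. This completes the proof of Theorem \ref{thm:H}.
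\qed

\end{document}
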